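\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=red]{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}

\newcommand{\Mat}{\mathbb{M}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\tor}{\mathrm{t}}
\newcommand{\Ge}{\mathbf{G}}
\newcommand{\St}{\mathbf{St}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
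\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}

\title{Defining relations and finiteness properties for the general linear groupoid of a Leavitt path algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Preusser found a generating set for the general linear groupoid of the Leavitt path algebra of a finite graph or hypergraph. We determine a complete set of defining relations for his generators, over an arbitrary field. Moreover, we show that if $L(E)$ is a unital purely infinite simple Leavitt path algebra of a finite graph over a finite field, then all groups $\GL_n(L(E))$, $n\geq 1$, are finitely presented, and indeed of type $F_\infty$. By contrast, the groups $\GL_n(L(2,3))$, $n\geq 2$, over the Leavitt algebra of type $(2,3)$ are never finitely generated.
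\end{abstract}

\section{Introduction}
The Leavitt path algebra $L(E)$ of a graph $E$ over a field $K$ was defined in \cite{AA} and \cite{AMP}. For the graph with one vertex and $d$ loops one obtains Leavitt's algebra $L(1,d)$. The Leavitt path algebras $L(H)$ of hypergraphs \cite{P20} form a larger class, which contains all Leavitt algebras $L(m,n)$, the algebras of separated and of vertex-weighted graphs, and the group algebras of free groups. Over such an algebra $L$ an invertible matrix need not be square, so it is natural to study all invertible matrices together. They form the general linear groupoid $\Ge(L)$, and the groups $\GL_n(L)$ occur among its isotropy groups.

Using Bergman's work on coproducts \cite{Bergman}, Preusser \cite[Theorems 4.13 and 5.10]{P26} proved that for a finite graph or hypergraph, $\Ge(L)$ is generated by elementary matrices, generalised permutation matrices and certain block-diagonal matrices formed from the edges. Much less is known about relations. Khanh and Thanh \cite{KT} showed that $\GL_1(L(1,d))$ is finitely generated precisely when $K$ is finite, and reduced its finite presentability to a question on unstable $K_2$. Khanh \cite{Khanh} settled the case $K=\mathbb F_2$, $d=2$: there $\GL_n$ coincides with the Steinberg group for $n\geq 3$, and is acyclic and finitely presented. For free associative algebras, generators of the general linear groups go back to Cohn \cite{Cohn} and relations to Silvester \cite{Silvester}.

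In this paper, we complete Preusser's generating set to a presentation of $\Ge(L(H))$, for every finite hypergraph $H$ and every field $K$ (Theorem~\ref{thm:pres}). There is no restriction on the size of the matrices. The proof does not use the generation theorem, but yields it as well.

We also prove that if $E$ and $K$ are finite and $L(E)$ is purely infinite simple, then every isotropy group of $\Ge(L(E))$ is of type $F_\infty$, i.e.\ has a classifying space with finitely many cells in each dimension (Theorem~\ref{thm:fin}). In particular, $\GL_1(L(1,d))$ is finitely presented for all $d\geq 2$ and all finite fields. To our knowledge, the finiteness properties beyond finite presentability are new even in the case treated in \cite{Khanh}.

The contents of the individual sections are as follows.

In Section 2, we fix notation and define a groupoid $\St$ by generators and relations. We show that unitriangular matrices and matrices over $K$ have canonical lifts to $\St$.

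In Section 3, we introduce real-valued norms on $L(H)$-modules. Every norm is split by a pseudo-basis, which is unique up to a block triangular matrix, and the space of all norms is simply connected. The models for this construction are the space of norms of Goldman and Iwahori \cite{GI}, the leading term arguments of Cohn and Bergman, and the use of radii and centres of supports by Avramidi and Delzant \cite{AD}.

In Section 4, we use $\St$ to build a covering of the space of norms, and conclude that $\St\cong\Ge(L(H))$. It follows that $\GL_n(L(2,3))$ is not finitely generated for $n\geq 2$.

In Section 5, we prove the finiteness theorem. We let the group act on a directed poset of finite-dimensional quiver representations, which are a form of Waldhausen's Mayer--Vietoris presentations \cite{Waldhausen}, and cut this poset down to a cocompact one. The general plan is the one developed for Thompson's groups by Brown \cite{Brown} and Stein \cite{Stein}, and for topological full groups by Matui \cite{Matui}.

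\section{Matrices over Leavitt path algebras of hypergraphs}
Throughout the paper $K$ is a field, and modules are unital right modules.

\subsection{The general linear groupoid}
A \textit{finite hypergraph} $H$ consists of finite sets $H^0\neq\emptyset$ and $H^1$ and maps $s,r:H^1\to\cS$, where $\cS$ is the set of nonempty finite sequences in $H^0$. If $H^0$ is a complete set of orthogonal idempotents in an algebra $L$ and $\sigma,\tau\in\cS$, then $\Mat_{\sigma\times\tau}(L)$ denotes the set of matrices $A$ with $A_{ij}\in\sigma_iL\tau_j$, and $I_\sigma=\diag(\sigma_1,\sigma_2,\dots)$.

\begin{definition}
The \textit{Leavitt path algebra} $L=L(H)$ is the $K$-algebra generated by a complete set of orthogonal idempotents $H^0$ and the entries of matrices $h\in\Mat_{s(h)\times r(h)}(L)$ and $\bar h\in\Mat_{r(h)\times s(h)}(L)$ $(h\in H^1)$, subject to $h\bar h=I_{s(h)}$ and $\bar hh=I_{r(h)}$.
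\end{definition}

We set $\cH=\{h,\bar h\mid h\in H^1\}$, $\bar{\bar h}=h$, $s(\bar h)=r(h)$ and $r(\bar h)=s(h)$. A finite graph $E$ is regarded as the hypergraph having one hyperedge $h_v$ for each vertex $v$ that is not a sink. Here $s(h_v)=(v)$, and the matrix $h_v$ is the row of edges emitted by $v$. This gives the usual algebra $L(E)$.

The \textit{general linear groupoid} $\Ge(L)$ has object set $\cS$. Its morphisms $\tau\to\sigma$ form the set $\GL_{\sigma\times\tau}(L)$ of invertible matrices in $\Mat_{\sigma\times\tau}(L)$. The isotropy group $\GL_\sigma(L)$ is the automorphism group of $L^\sigma=\bigoplus_i\sigma_iL$. It is isomorphic to $\GL_n(L)$ if $\sigma$ lists every vertex $n$ times.

For a module $M$ let $M_\sigma$ be the space of rows $(b_1,b_2,\dots)$ with $b_i\in M\sigma_i$. Note that a module is the same thing as a vector space $M=\bigoplus_vMv$ together with linear bijections $M_{s(h)}\to M_{r(h)}$, $\xi\mapsto\xi h$ $(h\in H^1)$. A row $\bb\in M_\sigma$ is a \textit{pseudo-basis} if $L^\sigma\to M$, $x\mapsto\bb x$ is bijective. In that case the pseudo-bases of $M$ are the rows $\bb A$ with $A$ invertible.

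\subsection{The groupoid $\St$}
The generators found in \cite{P26} are
\begin{itemize}
\item the \textit{elementary matrices} $E_{ij}(a)\in\GL_\sigma(L)$, where $i\neq j$ and $a\in\sigma_iL\sigma_j$,
\item the \textit{(generalised) permutation matrices}, which have exactly one nonzero entry in each row and column, of the form $kv$ with $k\in K^\times$ and $v\in H^0$,
\item the matrices $F=\diag(F_1,\dots,F_n)$, where each $F_i$ is some $I_\alpha$ or an element of $\cH$.
\end{itemize}
For each of these matrices $A$ take a symbol $[A]$ with the same source and target as $A$, and write $x_{ij}(a)=[E_{ij}(a)]$. Suppose that $\sigma$ is cut into consecutive blocks $\alpha_1,\dots,\alpha_n$, that $i\neq j$ and that $A\in\Mat_{\alpha_i\times\alpha_j}(L)$. Then $X_{ij}(A)$ denotes the product of the symbols of the elementary matrices which place the entries of $A$ in the block $(i,j)$.

\begin{definition}\label{def:St}
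We denote by $\St$ the groupoid with object set $\cS$ presented by the symbols $[A]$ and the following relations, imposed whenever the products are defined.
\begin{enumerate}[(R1)]
\item $x_{ij}(a)x_{ij}(b)=x_{ij}(a+b)$,\\
$x_{ij}(a)x_{kl}(b)=x_{kl}(b)x_{ij}(a)$ if $j\neq k$ and $i\neq l$,\\
$x_{ij}(a)x_{jl}(b)=x_{il}(ab)x_{jl}(b)x_{ij}(a)$ if $i\neq l$.
\item $[P][Q]=[PQ]$ and $[P]x_{ij}(a)[P]^{-1}=[PE_{ij}(a)P^{-1}]$ for permutation matrices $P$ and $Q$.
\item $x_{ij}(v)x_{ji}(-v)x_{ij}(v)=[W]$ if $\sigma_i=\sigma_j=v$, where $W$ is the permutation matrix $E_{ij}(v)E_{ji}(-v)E_{ij}(v)$.
\item $[\diag(F_1,\dots,F_n)][\diag(F'_1,\dots,F'_n)]=[\diag(F_1F'_1,\dots,F_nF'_n)]$ if for each $i$ either $F_i'=F_i^{-1}$ or one of $F_i,F_i'$ is an identity matrix.
\item $[P][\diag(F_1,\dots,F_n)]=[\diag(F_{\kappa(1)},\dots,F_{\kappa(n)})][P']$, where $\kappa$ is a permutation, $k_1,\dots,k_n\in K^\times$, and both $P$ and $P'$ have blocks $k_iI$ of the appropriate sizes at the positions $(i,\kappa(i))$ and zeros elsewhere.
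\item $X_{ij}(A)[F]=[F]X_{ij}(F_i^{-1}AF_j)$ for $F=\diag(F_1,\dots,F_n)$ and $i\neq j$.
\end{enumerate}
These relations hold for matrices, so $[A]\mapsto A$ defines a functor $\pi:\St\to\Ge(L)$.
\end{definition}

\begin{example}
For the graph with one vertex $v$ and two loops $e,f$, and for $F=\diag((e\ f),(v))$, relation (R6) says that
\[x_{12}(a)[F]=[F]x_{13}(e^*a)x_{23}(f^*a),\qquad x_{21}(a)[F]=[F]x_{31}(ae)x_{32}(af).\]
\end{example}

\subsection{Lifting triangular and scalar matrices}
We call $C\in\GL_{\sigma\times\tau}(L)$ \textit{scalar} if all entries of $C$ and $C^{-1}$ are $K$-multiples of vertices. Unitriangular will mean upper unitriangular. The following lemma is classical, cf.\ \cite[\S 9]{Milnor}.

\begin{lemma}\label{lem:lift}
The functor $\pi$ maps
\begin{enumerate}[(i)]
\item the group generated by the $x_{ij}(a)$ with $i<j$ at an object $\sigma$ bijectively onto the group of unitriangular matrices in $\GL_\sigma(L)$,
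\item the subgroupoid generated by the symbols of permutation matrices and of scalar elementary matrices bijectively onto the groupoid of scalar matrices.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) By (R1) every element can be collected into a product $\prod_{i<j}x_{ij}(a_{ij})$, ordered by increasing $j-i$. The $a_{ij}$ can then be read off successively from its image.

(ii) Surjectivity is Gaussian elimination. Let $\mathcal W$ be the set of products $u[P]u'$, where $u,u'$ are words in scalar $x_{ij}(a)$ with $i<j$. It is stable under left multiplication by such words and by symbols of diagonal permutation matrices. Let $y$ be the symbol of the transposition of the positions $i$ and $j=i+1$. We claim that $yu[P]u'\in\mathcal W$. Write $u=u''x_{ij}(a)$ where $u''$ does not involve the position $(i,j)$. Then $yu''y^{-1}$ is a word of the same kind as $u$, so it suffices to treat $yx_{ij}(a)[P]$. If $P^{-1}E_{ij}(a)P$ is unitriangular, move $x_{ij}(a)$ to the right by (R2). Otherwise $a=kv$ with $k\in K^\times$. Conjugating (R3) by a diagonal matrix gives $x_{ji}(a)=x_{ij}(k^{-1}v)[Q]x_{ij}(k^{-1}v)$ for a permutation matrix $Q$. Hence
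\[yx_{ij}(a)[P]=x_{ji}(a)y[P]=x_{ij}(k^{-1}v)[Q]\,y\,x_{ji}(k^{-1}v)[P],\]
and now $x_{ji}(k^{-1}v)$ can be moved to the right. Thus $\mathcal W$ is the whole subgroupoid. If $\pi(u[P]u')$ is an identity matrix, then $P$ is unitriangular. So $P=I$, and $uu'=1$ by (i).
\end{proof}

We write $[U]$ and $[C]$ for the resulting lifts of a unitriangular matrix $U$ and a scalar matrix $C$. The two lifts agree on matrices which are both unitriangular and scalar. If $UC=U'C'$, then $U'^{-1}U=C'C^{-1}$ is such a matrix. Therefore
\begin{equation}\label{eq:lift}
[UC]:=[U][C]
\end{equation}
depends only on the product $UC$.

\section{Normed modules}
In this section, $H$ is a finite hypergraph and $L=L(H)$.

\subsection{Norms}
A \textit{degree function} on a vector space $V$ is a map $\nu:V\to\mathbb R\cup\{-\infty\}$ such that $\nu^{-1}(-\infty)=\{0\}$ and each $V_{\leq t}=\{b\mid\nu(b)\leq t\}$ is a finite-dimensional subspace. Only finitely many degrees lie below a given bound, so we can argue by induction on the degree. Set $\gr_tV=V_{\leq t}/V_{<t}$. A family $(b_i)$ of nonzero vectors is \textit{orthogonal} if $\nu(\sum k_ib_i)=\max\{\nu(b_i)\mid k_i\neq0\}$ for all finite linear combinations. Equivalently, for each $t$ its elements of degree $t$ are independent in $\gr_tV$.

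Every orthogonal family extends to an orthogonal basis. Moreover, any two degree functions $\nu,\nu'$ have a common orthogonal basis. As for any two flags, one takes the union over all $a,b$ of bases of complements of $(V_{<a}\cap V'_{\leq b})+(V_{\leq a}\cap V'_{<b})$ in $V_{\leq a}\cap V'_{\leq b}$.

The degree of a row is the maximum of the degrees of its entries.

\begin{definition}
A \textit{norm} on a module $M$ is a degree function $\nu$ with the following properties.
\begin{enumerate}[(N1)]
\item $\nu(bv)\leq\nu(b)$ and $\nu(\xi h)\leq\nu(\xi)+1$ for all $b\in M$, $v\in H^0$, $h\in\cH$ and $\xi\in M_{s(h)}$.
\item Let $D_t(h)$ be the kernel of the map $(\gr_tM)_{s(h)}\to(\gr_{t+1}M)_{r(h)}$ induced by $h$. Then for every $t$ the map
\[\bigoplus_{h\in\cH}\ \bigoplus_{i=1}^{|s(h)|}D_t(h)\longrightarrow\gr_tM,\]
which sends a row in the summand $(h,i)$ to its $i$-th entry, is injective.
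\end{enumerate}
For $0\neq\xi\in M_{s(h)}$ we set $\delta_h(\xi)=\nu(\xi h)-\nu(\xi)\in[-1,1]$, and we call $\frac12(\nu(\xi)+\nu(\xi h)-1)$ the \textit{radius} of $\xi$ (with respect to $h$).
\end{definition}

\begin{lemma}\label{lem:max}
The restriction of a norm to a submodule is a norm. If $\nu,\nu'$ are norms on $M$ and $t\in\mathbb R$, then $\nu+t$ and $\max(\nu,\nu')$ are norms.
\end{lemma}
\begin{proof}
For a submodule $N$, the spaces $\gr_tN$ embed in $\gr_tM$ compatibly with the maps induced by $\cH$. This gives the first claim. The axioms are clearly preserved by shifts and by finite direct sums with the maximum norm. Now restrict to the diagonal of $(M,\nu)\oplus(M,\nu')$.
\end{proof}

\subsection{Frames}
\begin{definition}
A \textit{splitting} of a norm $\nu$ on $M$ consists of orthogonal bases $\Xi_h$ of $M_{s(h)}$ $(h\in\cH)$ with $\Xi_{\bar h}=\Xi_hh$, and a set $\cB\subseteq\bigcup_vMv$, subject to two conditions. First, all entries of a row $\xi\in\Xi_h$ with $\delta_h(\xi)<1$ have degree $\nu(\xi)$. Second, the family $\Omega$ formed by all these entries together with $\cB$ is an orthogonal basis of $M$. The \textit{members} of the splitting are
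\begin{itemize}
\item the elements $b\in\cB\cap Mv$, which have \textit{type} $v$, and \textit{weight} and \textit{radius} $\nu(b)$,
\item the rows $\xi\in\Xi_h$ with $h\in H^1$ and $|\delta_h(\xi)|<1$, which have \textit{type} $h$ and \textit{weight} $(\nu(\xi),\nu(\xi h))$.
\end{itemize}
\end{definition}

Every norm has a splitting. Indeed, for $h\in H^1$ let $\Xi_h$ be a common orthogonal basis for $\xi\mapsto\nu(\xi)$ and $\xi\mapsto\nu(\xi h)$, and put $\Xi_{\bar h}=\Xi_hh$. For each $h\in\cH$, the rows in $\Xi_h$ of degree $t$ with $\delta_h<1$ then give a basis of $D_t(h)$. By (N2) their entries have degree $t$ and form an orthogonal family, which we extend to an orthogonal basis in each $Mv$.

\begin{proposition}\label{prop:split}
Let $M\neq0$ be a finitely generated module with a norm $\nu$ and a splitting. Let $M(\rho)$ be the submodule generated by the entries of the members of radius $\leq\rho$.
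\begin{enumerate}[(i)]
\item $M(\rho)$ contains $M_{\leq\rho}$ and the entries of all rows of radius $\leq\rho$.
\item There are finitely many members, and their entries form a pseudo-basis of $M$.
\item Let $\nu'$ be a norm such that $\nu'\leq\nu$ on $\cB$, and on $\xi$ and $\xi h$ for every member $\xi$ of type $h$. Then $\nu'\leq\nu$. In particular, $\nu$ is determined by the members, their types and their weights.
\item The degrees of the nonzero elements lie in finitely many cosets of $\mathbb Z$.
\end{enumerate}
\end{proposition}
\begin{proof}
Each $\omega\in\Omega$ is of exactly one of the following kinds:
\begin{enumerate}[(a)]
\item $\omega\in\cB$;
\item $\omega$ is an entry of $\xi$ or $\xi h$ for a member $\xi$ of type $h$, whose radius is then smaller than $\nu(\omega)$;
\item $\omega$ is an entry of a row $\xi=(\xi h)\bar h$ in some $\Xi_h$ with $\nu(\xi h)=\nu(\omega)-1$.
\end{enumerate}
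In case (c) the entries of $\xi h$ are linear combinations of elements of $\Omega$ of degree at most $\nu(\omega)-1$. Induction on the degree now gives $M_{\leq\rho}\subseteq M(\rho)$ and (iii). It also shows that every degree differs by an integer from a number occurring in a weight, so (iv) will follow from (ii).

A row in $M_{s(h)}$ of radius $\leq\rho$ is, by orthogonality, a linear combination of rows $\xi\in\Xi_h$ of radius $\leq\rho$. For each of these, either $\xi$ or $\xi h$ is a member, or else $\min(\nu(\xi),\nu(\xi h))\leq\rho$. This proves (i).

By (i) the entries of the members generate $M$. Prescribe images for them in a module $N$, respecting the vertices. Extend this assignment to a linear map $\phi:M\to N$ by recursion on $\Omega$, putting $\phi(\xi h)=\phi(\xi)h$ in case (b) and $\phi(\xi)=\phi(\xi h)\bar h$ in case (c). Then $\phi(\xi h)=\phi(\xi)h$ for all $h\in\cH$ and $\xi\in\Xi_h$, so $\phi$ is $L$-linear. Hence $M$ is the direct sum of modules $bL\cong vL$, one for each entry $b\in Mv$ of a member. The sum is finite since $M$ is finitely generated.
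\end{proof}

\begin{definition}
A \textit{frame} of $\nu$ is a list $\Phi$ of the members of some splitting, in order of nondecreasing radius. We view $\Phi$ as a pseudo-basis cut into blocks, each block having a type.
\end{definition}

\begin{lemma}\label{lem:compare}
Let $\Phi$ and $\Phi'$ be frames of the same norm. Then $\Phi'=\Phi UC$, where
\begin{enumerate}[(i)]
\item the block $(i,j)$ of $U-I$ is zero unless the $i$-th member of $\Phi$ has smaller radius than the $j$-th one,
\item $C$ is scalar, and its block $(i,j)$ is of the form $c_{ij}I$ $(c_{ij}\in K)$ if the $i$-th member of $\Phi$ and the $j$-th member of $\Phi'$ have the same type and weight, and is zero otherwise.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\Omega$ and $\Xi_h$ belong to the splitting which gives $\Phi$. Expand a member of $\Phi'$ of radius $\rho$ in the basis $\Omega$ if it has type $v$, and in the basis $\Xi_h$ if it has type $h$. By orthogonality and Proposition~\ref{prop:split}(i), each basis element that occurs is either a member of $\Phi$ of the same type and weight, or has its entries in $M(\rho')$ for some $\rho'<\rho$. Thus $\Phi'=\Phi(C+N)$, where $C$ has the block shape in (ii), and each nonzero block of $N$ has row radius smaller than its column radius. By symmetry $(C+N)^{-1}=C'+N'$ has the same shape. Comparing blocks with equal radii shows that $C'=C^{-1}$. Put $U=I+NC^{-1}$.
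\end{proof}

\subsection{Norms with a prescribed frame}
The words in the next proof are a variant of the normal form from \cite{P20}.

\begin{lemma}\label{lem:model}
Let $\Phi$ be a pseudo-basis of $M$, cut into blocks. Suppose that each block is either a single element of some $Mv$ and is given the type $v$, or lies in some $M_{s(h)}$ $(h\in H^1)$ and is given the type $h$. Let $w$ assign a real number to each block of the first kind, and a pair $(a,b)$ with $|a-b|\leq1$ to each block of the second kind.

Then there is a norm $\nu_{\Phi,w}$ with a splitting whose members are the blocks of $\Phi$ with the weights $w$, with the following exception. A block $\xi$ of type $h$ is replaced by its entries, of weight $a$, if $b=a+1$, and by the entries of $\xi h$, of weight $b$, if $b=a-1$. Moreover, $|\nu_{\Phi,w}-\nu_{\Phi,w'}|\leq\|w-w'\|_\infty$ on $M\setminus\{0\}$.
\end{lemma}
\begin{proof}
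We define formal words, each having an end vertex and possibly a tag $(g,j)$ with $g\in\cH$. A word with tag $(g,j)$ ends at $r(g)_j$. For a block of type $v$ take one untagged initial word ending at $v$. For a block of type $h$ take two rows $y=(y_i)$ and $z=(z_j)$ of initial words, with tags $(\bar h,i)$ and $(h,j)$ respectively. If a word $x$ ends at $s(g)_i$, call $(x,g,i)$ \textit{allowed} unless $i=1$ and $x$ has tag $(\bar g,1)$. For every allowed triple form a row $(xg_{ij})_j$ of new words, with tags $(g,j)$. We refer to the rows $y$, $z$ and $(xg_{ij})_j$ as \textit{tagged rows}. Each tagged word is an entry of exactly one of them.

Let $N=\bigoplus_vNv$ be the vector space with the words as basis. Write $\epsilon(x,i)$ for the row with $x$ in position $i$ and zeros elsewhere. Let $\Xi_g\subseteq N_{s(g)}$ consist of the $\epsilon(x,i)$ with $(x,g,i)$ allowed, and of the tagged rows with tags $(\bar g,\cdot)$. Each of the latter is a sum of one non-allowed $\epsilon(x,1)$ and some allowed $\epsilon(x',i)$, and each non-allowed $\epsilon(x,1)$ occurs once in this way. So $\Xi_g$ is a basis. Let $g$ and $\bar g$ interchange $\epsilon(x,i)$ and $(xg_{ij})_j$ for every allowed $(x,g,i)$, and let $h$ and $\bar h$ interchange the rows $y$ and $z$ of every block of type $h$. We obtain mutually inverse bijections between $\Xi_g$ and $\Xi_{\bar g}$, which make $N$ an $L$-module.

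Give the initial words the degrees prescribed by $w$, namely $a$ for the $y_i$ and $b$ for the $z_j$, and let each appended letter add $1$. Declare the words to be orthogonal. All words in a given row of $\Xi_g$ have the same degree, so $\Xi_g$ is orthogonal and (N1) holds. The rows with $\delta_g<1$ are the tagged rows, except $y$ if $b=a+1$ and $z$ if $b=a-1$. Their entries are distinct words. Hence (N2) holds, and we have a splitting with the stated members.

The module $N$ does not depend on $w$. Applying Proposition~\ref{prop:split}(ii) with $w=0$, we can identify $N$ with $M$ so that the untagged initial words and the rows $y$ become the blocks of $\Phi$. The last assertion holds since the words are orthogonal for every $w$.
\end{proof}

If $\bb$ is a pseudo-basis cut into single entries of vertex type, we write $\nu_\bb=\nu_{\bb,0}$.

\begin{remark}\label{rem:model}
By Lemmas~\ref{lem:max} and~\ref{lem:model} every finitely generated projective module has a norm. So if it is nonzero, it is isomorphic to some $L^\sigma$, as is known from \cite{AMP,P20}. For $M=L$ and $\Phi$ the list of vertices, the words form a $K$-basis of $L$ with integer structure constants. In the case of a graph this basis contains all paths.
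\end{remark}

\subsection{The space of norms}
Let $M=L^\sigma$ and let $\cN$ be the set of norms on $M$. By Proposition~\ref{prop:split}(iii), $\dist(\nu,\nu')=\sup_{b\neq0}|\nu(b)-\nu'(b)|$ is finite. Thus $\cN$ is a nonempty metric space.

\begin{lemma}\label{lem:sc}
The space $\cN$ is path-connected and simply connected.
\end{lemma}
\begin{proof}
Fix $\nu_0\in\cN$ and $R>0$. By Lemma~\ref{lem:max}, the formula $\max(\nu-t,\,\nu_0-R+t)$, $0\leq t\leq R$, defines a homotopy in $\cN$ from the inclusion of the ball $\dist(\nu,\nu_0)\leq R$ to a constant map. Every point and every loop lies in such a ball.
\end{proof}

Let $\nu\in\cN$. By Proposition~\ref{prop:split}(iv) there is an $\varepsilon>0$ such that distinct numbers of the form $t+j$, with $t$ a $\nu$-degree or a $\nu$-radius and $j\in\mathbb Z$, differ by at least $2\varepsilon$. Let $O_\nu$ be the open ball of radius $\varepsilon$ about $\nu$.

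\begin{definition}
Let $\Phi$ be a frame of a norm $\nu'\in O_\nu$. Replace each member $\xi$ of type $h$ by its entries if $\nu(\xi h)=\nu(\xi)+1$, and by the entries of $\xi h$ if $\nu(\xi h)=\nu(\xi)-1$. We denote the result by $\Phi|_\nu$. As pseudo-bases, $\Phi|_\nu=\Phi F(\Phi,\nu)$, where $F(\Phi,\nu)$ is block-diagonal, with block $h$ for the members of the second kind and identity blocks for all other members.
\end{definition}

\begin{lemma}\label{lem:special}
$\Phi|_\nu$ is a frame of $\nu$. Members of $\Phi$ of the same type and $\nu'$-weight have the same block in $F(\Phi,\nu)$.
\end{lemma}
\begin{proof}
By the choice of $\varepsilon$, for all nonzero elements or rows $x,y$ and all $j\in\mathbb Z$,
\begin{equation}\label{eq:round}
\nu'(x)\leq\nu'(y)+j\quad\Longrightarrow\quad\nu(x)\leq\nu(y)+j.
\end{equation}
This gives the second claim. It also shows that $\nu'$-orthogonal families are $\nu$-orthogonal, and that an equality $\delta_h(\xi)=\pm1$ for $\nu'$ persists for $\nu$. Hence a splitting of $\nu'$ becomes a splitting of $\nu$, with the same $\Xi_h$ and $\Omega$, once we add to $\cB$ the entries of the rows for which $\delta_h$ has become $1$. Its members are those of $\Phi|_\nu$. The new members have the same $\nu$-radius as the row they replace. The analogue of \eqref{eq:round} for radii shows that the list is still sorted.
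\end{proof}

\section{A presentation of the general linear groupoid}
We keep the notation of \S 3.4, and denote by $\ee$ the standard pseudo-basis of $M=L^\sigma$.

\subsection{A covering of the space of norms}
If $\Phi$ and $\Phi'=\Phi A$ are frames of the same norm, then $c(\Phi,\Phi'):=[A]\in\St$ is defined by Lemma~\ref{lem:compare} and \eqref{eq:lift}.

\begin{lemma}\label{lem:cocycle}
Let $\Phi_1,\Phi_2,\Phi_3$ be frames of $\nu'\in O_\nu$, and let $\Psi$ be a frame of a norm in $O_\nu\cap O_{\nu'}$. Then
\begin{enumerate}[(i)]
\item $c(\Phi_1,\Phi_2)c(\Phi_2,\Phi_3)=c(\Phi_1,\Phi_3)$,
\item $c(\Phi_1,\Phi_2)[F(\Phi_2,\nu)]=[F(\Phi_1,\nu)]\,c(\Phi_1|_\nu,\Phi_2|_\nu)$,
\item $(\Psi|_{\nu'})|_\nu=\Psi|_\nu$ and $[F(\Psi,\nu')][F(\Psi|_{\nu'},\nu)]=[F(\Psi,\nu)]$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $\Phi_2=\Phi_1UC$ and $\Phi_3=\Phi_2U'C'$ as in Lemma~\ref{lem:compare}. By Gaussian elimination on $(c_{ij})$, the lift $[C]$ is a product of elements $X_{ij}(kI)$ and the symbol of a block permutation matrix as in (R5). Each of these factors connects only members of equal type and weight.

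(i) Give each position the radius of the member containing it. By (R1) and (R2), conjugation by each factor of $[C]$ preserves the property of being a word in symbols $x_{ij}(a)$ for which position $i$ has smaller radius than position $j$. Hence $[C][U'][C]^{-1}=[CU'C^{-1}]$ by Lemma~\ref{lem:lift}(i). Therefore $[U][C][U'][C']=[UCU'C^{-1}][CC']$, as required.

(ii) Put $F=F(\Phi_1,\nu)$. By Lemma~\ref{lem:special}, (R5) and (R6) we have $[C][F(\Phi_2,\nu)]=[F][\tilde C]$ with $\tilde C$ scalar. Since $[U]$ is a product of elements $X_{ij}(A)$ with $i<j$, relation (R6) gives $[U][F]=[F][\tilde U]$ with $\tilde U$ unitriangular. Applying $\pi$ we see that $\Phi_2|_\nu=(\Phi_1|_\nu)\tilde U\tilde C$. So $[\tilde U][\tilde C]=c(\Phi_1|_\nu,\Phi_2|_\nu)$ by \eqref{eq:lift}.

(iii) This follows from \eqref{eq:round} and (R4).
\end{proof}

For $\nu\in\cN$ let $T_\nu$ be the set of pairs $(\Phi,g)$, where $\Phi$ is a frame of $\nu$ and $g\in\St$ satisfies $\ee\pi(g)=\Phi$, modulo the relation $(\Phi,g)\sim(\Phi',gc(\Phi,\Phi'))$. By (i) this is an equivalence relation, and for a fixed frame $\Phi$ each class contains exactly one pair $(\Phi,g)$. By (ii), for $\nu'\in O_\nu$ there is a well-defined bijection
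\[\theta_{\nu',\nu}:T_{\nu'}\to T_\nu,\qquad(\Phi,g)\mapsto(\Phi|_\nu,\,g[F(\Phi,\nu)]).\]
For $x\in T_\nu$ consider the section $\nu'\mapsto\theta_{\nu',\nu}^{-1}(x)$ of $\widetilde\cN:=\bigsqcup_\nu T_\nu\to\cN$ over $O_\nu$. By (iii), two such sections that agree at a point agree near that point. The images of open sets under these sections therefore form a basis of a topology for which $\widetilde\cN\to\cN$ is a covering, trivial over each $O_\nu$. At this stage we allow empty fibres.

\subsection{Defining relations for $\Ge(L(H))$}
\begin{theorem}\label{thm:pres}
Let $H$ be a finite hypergraph (for instance a finite graph) and $K$ a field. Then $\pi:\St\to\Ge(L(H))$ is an isomorphism. That is, \textup{(R1)--(R6)} are defining relations for the general linear groupoid.
\end{theorem}
\begin{proof}
Fix $\sigma\in\cS$. For $g\in\St$ with target $\sigma$ put $\bb=\ee\pi(g)$, and let $\zeta(g)\in T_{\nu_\bb}$ be the class of $(\bb,g)$.

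\medskip\noindent\textbf{Part I.} We show that all points $\zeta(g)$ lie in one path component of $\widetilde\cN$. By (R2) and (R4), it suffices to join $\zeta(g)$ to $\zeta(g[A])$ in the following three cases.

\smallskip\noindent\textit{1. $A$ is a permutation matrix.} Then $\nu_{\bb A}=\nu_\bb$ by Proposition~\ref{prop:split}(iii), and $c(\bb,\bb A)=[A]$. So $\zeta(g[A])=\zeta(g)$.

\smallskip\noindent\textit{2. $A=E_{ij}(a)$ with $i<j$.} For $t\geq0$ let $w(t)$ give the $l$-th entry the weight $lt$. The pairs $(\bb,g)$ and $(\bb A,g[A])$ define paths in $\widetilde\cN$ over $\nu_{\bb,w(t)}$ and $\nu_{\bb A,w(t)}$, which start at $\zeta(g)$ and $\zeta(g[A])$. By (N1), multiplication by $a$ raises degrees by at most a constant depending only on $a$. So for large $t$ the two norms coincide, by Proposition~\ref{prop:split}(iii). Since then $c(\bb,\bb A)=[A]$, the two paths meet.

\smallskip\noindent\textit{3. $A$ is block-diagonal with blocks $(v)$ and $h\in H^1$.} Cut $\bb$ into blocks of the corresponding types, and call the result $\Phi$. For $0\leq t\leq1$ let $w(t)$ give the weight $0$ to the blocks of vertex type and the weight $(t,1-t)$ to the others. All radii are $0$, so $\Phi$ is a frame of $\nu_t=\nu_{\Phi,w(t)}$ for $0<t<1$. By Lemma~\ref{lem:model} and Proposition~\ref{prop:split}(iii), $\nu_0=\nu_\bb$ and $\nu_1=\nu_{\bb A}$. Moreover $F(\Phi,\nu_0)=I$ and $F(\Phi,\nu_1)=A$. Hence the path defined by $(\Phi,g)$ for $0<t<1$ extends to a path from $\zeta(g)$ to $\zeta(g[A])$.

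\medskip\noindent\textbf{Part II.} The fibre over $\nu_\ee$ is nonempty, so by Lemma~\ref{lem:sc} all fibres are nonempty. For $A\in\GL_{\sigma\times\tau}(L)$, a point over $\nu_{\ee A}$ provides a $g$ with $\pi(g)=A$. Thus $\pi$ is surjective. If $\pi(g)=\pi(g')$, then $\zeta(g)$ and $\zeta(g')$ lie in the same fibre and, by Part I, in the same path component. Since $\cN$ is simply connected, they are equal. Hence $g=g'$.
\end{proof}

\begin{corollary}\label{cor:notfg}
Let $n\geq3$, $L=L(2,n)$ and $m=2+j(n-2)$ with $j\geq0$. Then $\GL_m(L)$ is not finitely generated, whatever the field $K$. In particular this applies to $\GL_m(L(2,3))$ for all $m\geq2$.
\end{corollary}
\begin{proof}
Here $H$ has one vertex $v$ and one hyperedge, which is a $2\times n$ matrix. As $L^m\cong L^2$, we may assume that $m=2$. Write finitely many elements of $\GL_2(L)$ as words in the generators of $\St$. Let $V\subseteq L$ be the span of $v$ and of the finitely many $a$ for which a symbol $x_{ij}(a)$ at the object $(v,v)$ occurs. Choose a linear projection $\lambda:L\to V$.

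Replace each $x_{ij}(a)$ at the object $(v,v)$ by $x_{ij}(\lambda(a))$, and keep all other generators. This respects the relations. Indeed, at this object (R1)--(R3) involve only the element $v$ and the linear structure of $L$, and in an instance of (R6) involving this object $F$ must be the identity. By Theorem~\ref{thm:pres} we obtain an endomorphism of $\GL_2(L)$ fixing the given elements. It is not the identity, because $L$ is infinite-dimensional and $E_{12}(a)$ is moved for $a\notin V$.
\end{proof}

\section{Finiteness properties in the purely infinite simple case}
A group is \textit{of type $F_k$} if it has a classifying space with finite $k$-skeleton. Types $F_1$ and $F_2$ mean finitely generated and finitely presented, and type $F_\infty$ is equivalent to type $F_k$ for all $k$. Topological terms applied to a poset refer to its order complex.

\subsection{A reduction}
For a finite graph $E$ let $A$ be its adjacency matrix and $B=A-I$. We denote the rows of $B$ by $B_v$, and the sum of the coordinates of a vector $z$ by $|z|$.

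\begin{lemma}\label{lem:morita}
If $L(E)$ is purely infinite simple, then each $\GL_\sigma(L(E))$ is isomorphic to some $\GL_{\sigma'}(L(E'))$, where $E'$ is a finite graph whose matrix $B'$ has only positive entries.
\end{lemma}
\begin{proof}
By \cite[Theorem 1.25]{ALPS}, two purely infinite simple Leavitt path algebras of finite graphs are Morita equivalent if the matrices $I-A^T$ have isomorphic cokernels and equal determinants. Some vertex of $E$ emits two edges, so $B$ has a positive entry. Add multiples of its row to the other rows until its column is positive, and then multiples of that column to the other columns. This gives a positive matrix $B'$ without changing the two invariants. The graph $E'$ with adjacency matrix $B'+I$ is strongly connected and has at least two loops at each vertex, so $L(E')$ is purely infinite simple. The Morita equivalence takes $L(E)^\sigma$ to a nonzero finitely generated projective module, and Remark~\ref{rem:model} applies.
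\end{proof}

In \S\S 5.2--5.4 we assume that $K$ is finite and that all entries of $B$ are positive. We fix $\sigma$ and write $L=L(E)$, $M=L^\sigma$ and $G=\GL_\sigma(L)$.

\subsection{A poset of finite-dimensional representations}
A \textit{representation} $X$ consists of vector spaces $X_v$ $(v\in E^0)$ and $X[h]=X[\bar h]$, and linear maps $\partial_h:X[h]\to X_{s(h)}=\bigoplus_iX_{s(h)_i}$ $(h\in\cH)$. We call $x\in X[h]$ a \textit{bond} with \textit{ends} $\partial_hx$ and $\partial_{\bar h}x$. An $L$-module is a representation whose bonds are the pairs $(\xi,\xi h)$, and the morphisms between two such representations are the $L$-linear maps.

These are the representations of a finite bipartite quiver. In particular, subrepresentations of projectives are projective. The indecomposable projectives are the one-dimensional representations $P_v$, and the representations $P_h=P_{\bar h}$ which have as a basis one bond $x$ and the entries of its two ends. Factoring out the entries of $\partial_hx$ gives an exact sequence
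\[0\to P_{s(h)}\to P_h\to Q_h\to0,\qquad P_{s(h)}:=\bigoplus_iP_{s(h)_i}.\]
The representation $Q_h$ is generated by its bond. Hence a morphism to $Q_h$ is surjective if and only if it is nonzero on bonds, and the proper subrepresentations of $Q_h$ are projective. Also $\operatorname{End}(Q_h)=K$, and $\operatorname{Hom}(Q_h,Q_g)=0$ for $h\neq g$.

Let $\cT$ be the category of representations having a finite filtration with factors of the form $Q_h$. By Ringel's simplification theorem \cite[1.2]{Ringel}, the last two properties imply that $\cT$ is closed under kernels, images, cokernels and extensions, and that the $Q_h$ are its simple objects. The words simple, semisimple and length will refer to $\cT$.

Let $M^n\subseteq M$ consist of the elements of $\nu_\ee$-degree $\leq n$ and the bonds whose ends both have degree $\leq n$. The proof of Lemma~\ref{lem:model} shows that $M^0\cong\bigoplus_iP_{\sigma_i}$. It also shows that for $n\geq1$, $M^n/M^{n-1}$ is a direct sum with one summand $Q_g$ for each allowed triple $(x,g,i)$ with $x$ of degree $n-1$.

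\begin{definition}
Let $\cP$ be the set of subrepresentations $X\subseteq M$ such that $X\subseteq M^n$ and $M^n/X\in\cT$ for some (and hence all large) $n$, ordered by inclusion. We write $Y\preceq X$ if $Y\leq X$ and $X/Y$ is semisimple. For $h\in\cH$ and $\xi\in X_{s(h)}$, let $X\langle\xi,h\rangle$ be the subrepresentation generated by $X$ and the bond $(\xi,\xi h)$.
\end{definition}

\begin{lemma}\label{lem:poset}
\begin{enumerate}[(i)]
\item Let $Y\subseteq X$ be finite-dimensional subrepresentations of $M$, one of which lies in $\cP$. Then the other lies in $\cP$ if and only if $X/Y\in\cT$.
\item $\cP$ is directed and $G$-invariant.
\item Let $X\in\cP$. If $X\langle\xi,h\rangle\neq X$, then $X\langle\xi,h\rangle/X\cong Q_h$, and $X\langle\xi,h\rangle$ is the pushout of $X\xleftarrow{\xi}P_{s(h)}\to P_h$. Every $Y\geq X$ with $Y/X\cong Q_h$ has this form.
\item Every morphism from $X\in\cP$ to an $L$-module extends uniquely to $M$. In particular, stabilisers in $G$ are finite, and isomorphic elements of $\cP$ lie in the same orbit.
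\end{enumerate}
\end{lemma}
\begin{proof}
Part (i) follows from the closure properties of $\cT$. The $M^n$ are cofinal in $\cP$. For $g\in G$ and $X\in\cP$ choose $n,m,l$ with $gX\subseteq M^n\subseteq gM^m\subseteq M^l$ and $M^m/X\in\cT$. Then $M^n/gX$ is the kernel of $gM^m/gX\to M^l/M^n$, and so lies in $\cT$. This proves (ii).

The quotient $X\langle\xi,h\rangle/X$ is the image of a morphism from $Q_h$ to some $M^n/X\in\cT$, hence is $0$ or $Q_h$. In the second case the surjection from the pushout is bijective, by dimension. For the last claim in (iii), lift the bond of $Q_h$ to $Y$.

A morphism from $P_{s(h)}$ to an $L$-module extends uniquely to $P_h$. Since $M$ is reached from $X$ by a sequence of pushouts as in (iii), we obtain (iv).
\end{proof}

For a finite-dimensional representation $X$ let $\tor X$ be the intersection of the kernels of all morphisms from $X$ to projectives. Then $X/\tor X$ is projective, $X\cong\tor X\oplus X/\tor X$, and $\tor X$ has no nonzero morphism to a projective. If $Y\subseteq X$, then $\tor Y\subseteq\tor X$, with equality if and only if $\tor X\subseteq Y$. Let $p_v(X)$ and $q_v(X)$ be the multiplicities of $P_v$ and $P_{h_v}$ as direct summands of $X$, and define the row vector
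\[\mu(X)=p(X)+q(X)\in\mathbb Z_{\geq0}^{E^0}.\]

\begin{lemma}\label{lem:down}
Let $Y<X$ in $\cP$. Then $\mu(Y)\geq\mu(X)$ in each coordinate. If $\tor Y=\tor X$, then $|p(Y)|>|p(X)|$. If in addition $X/Y\cong Q_h$, then up to isomorphism $Y$ arises from $X$ by replacing a direct summand $P_h$ by $P_{s(h)}$.
\end{lemma}
\begin{proof}
We may assume that $X/Y\cong Q_h$, where $h\in\{h_v,\bar h_v\}$. If $\tor X\not\subseteq Y$, then the image of $\tor X$ in $Q_h$ is not projective, hence is all of $Q_h$. So $Y$ maps onto $X/\tor X$, which is therefore a direct summand of $Y$. If $\tor X\subseteq Y$, the last assertion holds because $P_h\to Q_h$ is a projective cover. The other assertions follow from it, since $v$ occurs in both $s(h_v)$ and $s(\bar h_v)$.
\end{proof}

\begin{lemma}\label{lem:leaf}
If $X\in\cP$ and $\tor X\neq0$, then there is a surjection $\tor X\to Q_h$ for some $h$.
\end{lemma}
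\begin{proof}
Take $n\geq 0$ minimal with $\tor X\subseteq M^n$. Then $n\geq1$ as $M^0$ is projective. So $\tor X$ has a nonzero morphism to a summand $Q_h$ of $M^n/M^{n-1}$, and the image is not projective.
\end{proof}

\subsection{Three constructions}
For $\cQ\subseteq\cP$ let $\Sigma(\cQ)$ be the complex of chains $X_0<\dots<X_j$ in $\cQ$ with $X_0\preceq X_j$. For $Y\leq X$ let $\hat Y\in\cP$ be the intersection of the kernels of all morphisms $X\to Q_h$ $(h\in\cH)$ that vanish on $Y$. For fixed $X$ the map $Y\mapsto\hat Y$ preserves the order, and $Y\leq\hat Y<X$ if $Y<X$. The next lemma is Stein's argument \cite{Stein}.

\begin{lemma}\label{lem:stein}
If $\cQ$ is a lower set in $\cP$, then the inclusion of $\Sigma(\cQ)$ in the order complex of $\cQ$ is a homotopy equivalence.
\end{lemma}
\begin{proof}
Attach the intervals $[Y,X]$ with $Y\not\preceq X$ in order of length. Each is a cone, attached along the suspension of the open interval $(Y,X)$. Since $\hat Y$ lies in this open interval, the inequalities $Z\leq\hat Z\geq\hat Y$ contract it.
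\end{proof}

\begin{lemma}\label{lem:contr}
The lower set $\cP'=\{X\in\cP\mid\mu(X)\neq0\}$ is contractible.
\end{lemma}
\begin{proof}
The directed poset $\cP$ is contractible. It arises from $\cP'$ by adding the elements with $X=\tor X$ in order of dimension. So it suffices to show that $\cP_{<X}$ is contractible for such an $X$.

Choose bases of the spaces $\operatorname{Hom}(X,Q_h)$. We claim that the resulting morphism $X\to\bigoplus_hQ_h^{n_h}$ is surjective. Otherwise it is not surjective on bonds, so there are $\phi:X\to Q_h$ and $\phi':X\to Q_{\bar h}$, not both zero, which induce the same linear form on $X[h]$. Then $(\phi,\phi')$ factors through the embedding $P_h\to Q_h\oplus Q_{\bar h}$, contrary to $X=\tor X$. Hence the kernel $R$ lies in $\cP$, and $R<X$ by Lemma~\ref{lem:leaf}. The inequalities $Y\leq\hat Y\geq R$ contract $\cP_{<X}$.
\end{proof}

\begin{lemma}\label{lem:flow}
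There is a $G$-equivariant order-preserving map $\cP\to\cP$, $X\mapsto X^+$, such that $\mu(X^+)\geq\mu(X)A$. If $X$ is projective, then so is $X^+$, and $\mu(X^+)=\mu(X)A$.
\end{lemma}
\begin{proof}
Identify a bond $(b,bh_v)$ with $b$. A subrepresentation of $M$ is then a pair $(X_0,X_1)$ of subspaces $X_1\subseteq X_0\subseteq M$, stable under the vertices, with $X_1E^1\subseteq X_0$. Here $VE^1$ denotes the span of all $be$ with $b\in V$ and $e\in E^1$. Put
\[X^+=(X_0E^1,\,X_1E^1),\qquad X^\sharp=(X_0+X_0E^1,\,X_0).\]
Write $X_0=X_1\oplus V$ with $V$ stable under the vertices. Adjoining the bonds in a basis of $V$ one at a time, we see from Lemma~\ref{lem:poset}(iii) that $X^\sharp\in\cP$ and $X_0+X_0E^1=X_0\oplus VE^1$. Hence both the bond spaces and the vertex spaces of $X^\sharp/X^+$ add up to $X_0/X_1E^1$, with each $\partial_{h_v}$ the identity and each $\partial_{\bar h_v}$ zero. So $X^\sharp/X^+$ is a direct sum of copies of the $Q_{\bar h_v}$, and $X^+\in\cP$.

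By Lemma~\ref{lem:poset}(iv), a direct decomposition of $X$ extends to $M$, so $X^+$ may be computed summand by summand. Consider a summand $P_v$ or $P_{h_v}$ generated by the element, respectively the bond, $b\in Mv$. By the same lemma there is a homomorphism $M\to vL$ with $b\mapsto v$. Hence the products of $b$ with the paths starting at $v$ are linearly independent. It follows that the summand is turned into $\bigoplus_eP_{r(e)}$, respectively $\bigoplus_eP_{h_{r(e)}}$, where $e$ runs over the edges emitted by $v$.
\end{proof}

\subsection{A connectivity criterion}
Fix $k\geq1$, and put $\ell=6^k$ and $d=\max_{h\in\cH}|s(h)|$, the largest length of a sequence $s(h)$. Barmak \cite{Barmak} proved that a simplicial complex is $k$-connected if every subcomplex with at most $6^k$ vertices, including the empty one, lies in the closed star of a vertex.

\begin{lemma}\label{lem:top}
\begin{enumerate}[(i)]
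\item Let $\cD$ be a finite poset in which every nonempty set of maximal elements that has a lower bound has a greatest one. Suppose that for every set $S$ of at most $\ell$ maximal elements there is a maximal element $Y_*$ such that $S'\cup\{Y_*\}$ has a lower bound whenever $S'\subseteq S$ has one. Then $\cD$ is $k$-connected. The same holds with the order reversed.
\item Let $\Sigma'$ be a full subcomplex of a simplicial complex $\Sigma$. Suppose that for each simplex $\tau$ disjoint from $\Sigma'$, the part $\Lambda_\tau$ of its link lying in $\Sigma'$ is $k$-connected. Then the pair $(\Sigma,\Sigma')$ is $k$-connected.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Cover $\cD$ by the cones below its maximal elements. All nonempty intersections are cones, so $\cD$ is homotopy equivalent to the nerve. Barmak's theorem applies to the nerve.

(ii) Attach the contractible joins $\tau*\Lambda_\tau$ along the $k$-connected complexes $\partial\tau*\Lambda_\tau$, in order of $\dim\tau$.
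\end{proof}

\begin{proposition}\label{prop:crit}
Let $\cA\subseteq\cQ$ be lower sets in $\cP$, let $\cZ=\cQ\setminus\cA$, and let $\cR$ be an upper set in $\cZ$. Suppose that the following conditions hold.
\begin{enumerate}[(a)]
\item If $Y\leq X$ in $\cZ$, then $\tor Y=\tor X$.
\item If $Y\in\cA$, $X\in\cZ$ and $Y\preceq X$, then there is a $Y'\in\cA$ with $Y\leq Y'<X$ and $X/Y'$ simple.
\item Let $X\preceq X'$ in $\cR$, and let $D\subseteq X$ be a subrepresentation such that $\sum_v\dim(X[h_v]/D[h_v])\leq\ell$. Then there is a morphism $\phi:X'\to Q_h$, for some $h$, with $\phi(D)=Q_h$ and $X\cap\ker\phi\in\cA$.
\item For each $X\in\cZ\setminus\cR$ there is an $h\in\cH$ such that $p_w(X)\geq(\ell+1)d$ for all $w$ in $s(h)$, and such that the following holds. If $X\leq Y\in\cZ$ with $Y/X$ of length $\leq\ell$, and $Y'\in\cP$ arises from $Y$ up to isomorphism by replacing a direct summand $P_{s(h)}$ by $P_h$, then $Y'\in\cZ$.
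\end{enumerate}
Then the pair $(\cQ,\cA)$ is $k$-connected.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:stein} we may work with $\Sigma(\cA)\subseteq\Sigma(\cA\cup\cR)\subseteq\Sigma(\cQ)$.

\medskip\noindent\textbf{Part I.} We apply Lemma~\ref{lem:top}(ii) to the first inclusion. For a simplex of $\Sigma(\cR)$ with least vertex $X$ and greatest vertex $X'$, the relevant part of the link is the order complex of
\[\cD=\{Y\in\cA\mid Y<X,\ Y\preceq X'\}.\]
By (b), $X/Y$ is simple for each maximal $Y\in\cD$. If a nonempty subset of $\cD$ has a lower bound in $\cD$, then its intersection lies in $\cD$. Let $D\subseteq X$ be the intersection of a set $S$ of at most $\ell$ maximal elements, and choose $\phi$ as in (c). Let $Y$ be $X$, or the intersection of a subset of $S$ with a lower bound. Then $\phi(Y)=Q_h$, so $X'/(Y\cap\ker\phi)\cong X'/Y\oplus Q_h$ and $Y\cap\ker\phi\in\cD$. Thus Lemma~\ref{lem:top}(i) applies with $Y_*=X\cap\ker\phi$, and $\cD$ is $k$-connected.

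\medskip\noindent\textbf{Part II.} Let $X\in\cZ\setminus\cR$ and $X'\preceq X$. We show that the finite poset
\[\cU(X,X')=\{Y\in\cZ\mid X<Y,\ X'\preceq Y\}\]
is $k$-connected. Since $\cZ$ is convex, the minimal elements have the form $X\langle\eta,g\rangle$, and the sum of a nonempty subset with an upper bound in $\cU(X,X')$ lies in $\cU(X,X')$. Take at most $\ell$ minimal elements $X\langle\eta_i,g_i\rangle$, and let $h$ be as in (d).

The quotient of $X$ by the subrepresentation generated by its bonds is $\bigoplus_wP_w^{p_w(X)}$. Let $W$ be obtained by further factoring out the entries of all $\eta_i$. Then $\dim W_w\geq d$ for all $w$ in $s(h)$. The map $X'\to W$ is surjective, because $X/X'$ is generated by its bonds. So we can choose $\xi\in X'_{s(h)}$ whose entries are linearly independent in $W$.

Let $Y$ be $X$, or a sum of some of the $X\langle\eta_i,g_i\rangle$ that lies in $\cU(X,X')$. By Lemma~\ref{lem:poset}(iii), the map $X\to W$ extends to $Y$. Therefore $\xi:P_{s(h)}\to Y$ is a split injection, and the bond $(\xi,\xi h)$ is not in $Y$. So $Y\langle\xi,h\rangle$ arises from $Y$ by replacing $P_{s(h)}$ by $P_h$, and it lies in $\cZ$ by (d). As it equals $Y+X'\langle\xi,h\rangle$, it lies in $\cU(X,X')$. Now apply Lemma~\ref{lem:top}(i) with $Y_*=X\langle\xi,h\rangle$.

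\medskip\noindent\textbf{Part III.} Add the vertices $X\in\cZ\setminus\cR$ to $\Sigma(\cA\cup\cR)$ in order of increasing $|p(X)|$. By (a) and Lemma~\ref{lem:down}, vertices added at the same time are not adjacent. When $X$ is added, all elements of $\cZ$ above $X$ are present, and no element of $\cZ$ below $X$ is. Hence the link of $X$ at that moment contains $\cU(X,X)$ as a full subcomplex, and its other vertices lie below $X$. A simplex formed by such other vertices, with least vertex $X'$, is joined precisely to the part $\cU(X,X')$ of $\cU(X,X)$. By Part II and Lemma~\ref{lem:top}(ii), the link is $k$-connected. So the second inclusion is $k$-connected as well.
\end{proof}

\subsection{The groups $\GL_\sigma(L(E))$ are of type $F_\infty$}
\begin{theorem}\label{thm:fin}
Let $K$ be a field, $E$ a finite graph such that $L(E)$ is purely infinite simple, and $\sigma\in\cS$. Then the following are equivalent.
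\begin{enumerate}[(i)]
\item $K$ is finite.
\item $\GL_\sigma(L(E))$ is of type $F_\infty$.
\item $\GL_\sigma(L(E))$ is finitely presented.
\item $\GL_\sigma(L(E))$ is finitely generated.
\end{enumerate}
\end{theorem}
\begin{proof}
Clearly (ii)$\Rightarrow$(iii)$\Rightarrow$(iv). For (iv)$\Rightarrow$(i) we argue as in \cite{KT}. If the group is finitely generated, then the coefficients of all entries of its elements, with respect to the basis in Remark~\ref{rem:model}, lie in one finitely generated subring of $K$. Since the group contains $K^\times I_\sigma$, this subring is $K$. A field which is finitely generated as a ring is finite.

Now let $K$ be finite. By Lemma~\ref{lem:morita} we may use the assumptions and notation of \S\S 5.2--5.4. Fix $k\geq1$, and let $\cE$ be a countable contractible free $G$-CW complex. Call a $G$-invariant subposet $\cQ\subseteq\cP$ \textit{sufficient} if there is a $G$-map from the $k$-skeleton $\cE^{(k)}$ to its order complex. This property is inherited by the target of an equivariant order-preserving map. It also passes from $\cQ$ to a $G$-invariant subposet $\cA$ if $(\cQ,\cA)$ is $k$-connected, since one can push one orbit of cells at a time into $\cA$. By Lemma~\ref{lem:contr}, $\cP'$ is sufficient. We will find a sufficient subposet with finitely many orbits.

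\medskip\noindent\textbf{Part I.} Put $n_0=(\ell+1)d+\ell$ and $\cQ=\{X\in\cP\mid\mu_v(X)\geq n_0\text{ for all }v\}$. For a vector $\mu\geq0$ we have $(\mu A)_v\geq|\mu|$ and $|\mu A|\geq2|\mu|$. So a power of the map in Lemma~\ref{lem:flow} sends $\cP'$ to $\cQ$, and $\cQ$ is sufficient.

Consider the lower sets $\cQ_m=\{X\in\cQ\mid\dim\tor X\leq m\}$. We verify the conditions of Proposition~\ref{prop:crit} for $\cQ_{m-1}\subseteq\cQ_m$, where $m\geq1$. For each subrepresentation $T$ of the form $\tor X$ with $X\in\cZ$, choose by Lemma~\ref{lem:leaf} a surjection $\phi_T:T\to Q_g$. Define $v(T)$ by $g\in\{h_{v(T)},\bar h_{v(T)}\}$, and put
\[\cR=\{X\in\cZ\mid q_{v(\tor X)}(X)>\ell\}.\]
Condition (a) is clear. Since $q_v(X)=\dim X[h_v]-\dim(\tor X)[h_v]$, the set $\cR$ is an upper set. An element $Y$ below $X\in\cZ$ lies in $\cQ_{m-1}$ if and only if $\tor X\not\subseteq Y$, and this gives (b).

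In (c), put $T=\tor X=\tor X'$. As $q_{v(T)}(X)>\ell$, there is a bond $x\in D[g]\setminus T[g]$. Write $X'=T\oplus P$ with $P$ projective. Every linear form on $P[g]$ is induced by a morphism $P\to Q_g$. So $\phi_T$ has an extension $\phi:X'\to Q_g$ with $\phi(x)\neq0$. Its kernel does not contain $T$, which proves (c).

In (d), take $h=h_v$ with $v=v(\tor X)$. Then $p_v(X)\geq n_0-\ell$, and replacing $P_v$ by $P_{h_v}$ changes neither $\mu$ nor the dimension of $\tor$.

Thus all pairs $(\cQ_m,\cQ_{m-1})$ are $k$-connected, and $\cQ_0$ is sufficient.

\medskip\noindent\textbf{Part II.} Define the vector $u(X)$ by $u_v(X)=\dim X_v-\dim X[h_v]$. It is additive on exact sequences, and
\[u(Q_{h_v})=B_v,\qquad u(Q_{\bar h_v})=0,\qquad u(X)=\mu(X)+q(X)B\ \text{ for projective }X.\]
Put $\mu^0=\mu(M^0)=u(M^0)$. It follows that $\mu(X)-\mu^0$ lies in the row space of $B$ for all projective $X\in\cP$. Let $\cC$ be the real convex cone spanned by the rows of $B$, and put
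\[\cY=\{X\in\cP\mid X\text{ is projective and }\mu(X)-\mu^0\in\cC\}.\]
For projective $X$, Lemma~\ref{lem:down} gives $\mu(Y)=\mu(X)$ if $X/Y\cong Q_{h_v}$, and $\mu(Y)=\mu(X)+B_v$ if $X/Y\cong Q_{\bar h_v}$. Hence $\cY$ is a lower set.

There is a constant $c$ such that for every $X\in\cQ_0$, with $\mu=\mu(X)\neq0$, we can write $\mu-\mu^0=zB$ with $z$ real and all $z_v\geq-c|\mu|$. Then
\[\mu A^j-\mu^0=(z+\mu+\mu A+\dots+\mu A^{j-1})B\in\cC\qquad\text{for }j\geq c+1.\]
So a power of the map in Lemma~\ref{lem:flow} sends $\cQ_0$ to $\cY$, and $\cY$ is sufficient.

Consider the lower sets $\cY_m=\{X\in\cY\mid|u(X)|\leq m\}$. We verify the conditions of Proposition~\ref{prop:crit} for $\cY_{m-1}\subseteq\cY_m$ and large $m$, with $\cR=\{X\in\cZ\mid|q(X)|>\ell\}$. This is an upper set, since $|q(X)|=\sum_v\dim X[h_v]$ for projective $X$. Condition (a) is trivial. An element $Y$ below $X\in\cZ$ lies in $\cY_{m-1}$ if and only if some $Q_{h_v}$ is a composition factor of $X/Y$, and this gives (b). In (c), we have $D[h_v]\neq0$ for some $v$. As $X'$ is projective, some $\phi:X'\to Q_{h_v}$ is nonzero on $D[h_v]$, and this $\phi$ is as required.

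For (d), describe $\cC$ by finitely many linear inequalities $\lambda\geq0$. Choose $n_1\geq n_0$ such that
\[(n_1-1)\lambda(B_v)\geq\ell\max_w\lambda(B_w)\qquad\text{whenever }\lambda(B_v)>0.\]
Let $X\in\cZ\setminus\cR$ and write $\mu(X)-\mu^0=zB$ with $z\geq0$. Then $m=|\mu^0|+|zB|+|q(X)B|$ and $|q(X)|\leq\ell$. So there is an $m_0$, independent of $X$, such that $m>m_0$ forces $z_v\geq n_1$ for some $v$. Take $h=\bar h_v$. Since $B$ is positive, $p_w(X)\geq z_v-\ell\geq(\ell+1)d$ for all $w$.

Let $Y$ and $Y'$ be as in (d). Then $Y'$ is projective, $u(Y')=u(Y)$ and $\mu(Y')=\mu(Y)-B_v$, while $\mu(X)-\mu(Y)$ is a sum of at most $\ell$ rows of $B$. If $\lambda(B_v)=0$, then $\lambda(\mu(Y')-\mu^0)=\lambda(\mu(Y)-\mu^0)\geq0$. Otherwise
\[\lambda(\mu(Y')-\mu^0)\geq(z_v-1)\lambda(B_v)-\ell\max_w\lambda(B_w)\geq0.\]
Hence $Y'\in\cZ$, which proves (d). It follows that $\cY_{m_0}$ is sufficient.

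\medskip\noindent\textbf{Part III.} The elements of $\cY_{m_0}$ are projective with $|\mu|\leq m_0$, so they fall into finitely many isomorphism classes. Each has finitely many subrepresentations. By Lemma~\ref{lem:poset}(iv), the order complex $Z$ of $\cY_{m_0}$ has finitely many $G$-orbits of simplices, with finite stabilisers. Finite groups are of type $F_\infty$. So by the rebuilding lemma \cite[\S 6.1]{Geoghegan}, $Z\times\cE$ is $G$-homotopy equivalent to a free $G$-CW complex with cocompact skeleta. Applying cellular approximation to $\cE^{(k)}\to Z\times\cE\to\cE$, we obtain a $G$-map $f:\cE^{(k)}\to\cE$ whose image lies in a cocompact subcomplex.

As $\cE$ is contractible, $f$ is $G$-homotopic to the inclusion. Hence every cocompact subcomplex $C\subseteq\cE$ lies in a cocompact subcomplex $C'$ which contains the image of $f$, and in which the inclusion of $C^{(k)}$ is homotopic to the restriction of $f$. Since $\cE^{(k)}$ is $(k-1)$-connected, $C\to C'$ is trivial on $\pi_i$ for all $i<k$. By Brown's criterion (\cite{Brown}, \cite[Theorem 7.4.1]{Geoghegan}), this property of the cocompact subcomplexes of $\cE$ implies that $G$ is of type $F_k$. As $k$ was arbitrary, (ii) holds.
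\end{proof}

\begin{corollary}
For every finite field $K$ and all $d\geq2$ and $n\geq1$, the group $\GL_n(L(1,d))$ is of type $F_\infty$. In particular, the group of units of $L(1,d)$ is finitely presented.
\end{corollary}

\begin{remark}
Corollary~\ref{cor:notfg} shows that the corresponding statement for the Leavitt algebras $L(m,n)$ fails already for $m=2$, and already for finite generation.
\end{remark}

\end{document}
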